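\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\N}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\MW}{\varepsilon_{\mathrm{MW}}}
\title{The Reliability Function of\\ Entanglement-Assisted Communication at High Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The reliability function of entanglement-assisted classical communication is determined on an interval of rates ending at the capacity, for every finite dimensional quantum channel whose capacity achieving inputs have positive information variance. It is the regularization of a sphere packing exponent in which the R\'enyi radius is weighted by an operator on the channel input. The converse is derived by Augustin's method, and it is matched by a new random coding bound. For every channel, the same expression is the exponent of the Matthews--Wehner meta-converse at all but countably many rates.
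\end{abstract}

\section{Introduction}
The random coding bound \cite{gallager} and the sphere packing bound (SPB) \cite{sgb} determine the reliability function of a discrete memoryless channel above its critical rate. The same is true for classical-quantum channels \cite{dalai,renes,liyang}. For channels with quantum inputs, the best understood setting is the entanglement-assisted one, where both the capacity \cite{bsst} and the strong converse exponent \cite{guptawilde,liyao} are known. Its reliability function, however, has remained open.

Improving on \cite{qww,bt}, Cheng and Liu \cite[Thm.~7.2]{chengliu} obtained a random coding exponent in terms of the regularized Petz--R\'enyi information of the channel. They list the converse as unknown. Oufkir, Tomamichel, and Berta \cite{otb} determined the exponent of the meta-converse for classical-quantum channels, but obtained only achievability for general channels. Cheng and Berta \cite{chengberta} showed that the Petz--R\'enyi information can be strictly superadditive. To our knowledge, matching exponents were available only for special classes, such as the classical-quantum channels and the covariant channels \cite{dtw}, where the meta-converse reduces to a test between product states. The recent analysis in \cite{secondorder} concerns a fixed error probability.

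Theorem~\ref{thm:main}, presented in \S\ref{sec:spb}, shows that the reliability function of a channel $\N$ with capacity $C$ is
\begin{equation}\label{eq:formula}
\lim_{\ell\to\infty}\frac1\ell\,\inf_{\Gamma\ge\one}\ \sup_{0<\alpha<1}\frac{1-\alpha}{\alpha}\Big(C_\alpha^\Gamma(\N^{\otimes\ell})-\ell R\Big)
\qquad\text{for } R_c<R<C.
\end{equation}
Here $C_\alpha^\Gamma$ is a R\'enyi radius weighted by an operator $\Gamma$ on the input. The rate $R_c$ has a single-letter expression. It is less than $C$ whenever all capacity achieving inputs have positive information variance, which is the case for an open dense set of channels. Theorem~\ref{thm:meta} identifies \eqref{eq:formula} with the exponent of the meta-converse at low rates too, with no hypothesis on the channel.

The converse rests on Augustin's method \cite{augustin}, as developed by Nakibo\u glu \cite{nakiboglu}. That method does not fix an order and an auxiliary output in advance. It attaches a center to every order, selects the order according to the input, and pays a small price for using all the centers together. This replaces the expurgation by compositions, which is unavailable for entangled inputs. The weight $\Gamma$ plays a role similar to that of the Lagrange term in the Augustin--Legendre capacity of \cite{nakiboglu}. We select a new order in each subblock, as is done for classical channels with feedback in \cite{augustin,nakiboglufb}. The selection rule is an instance of Blackwell approachability \cite{blackwell}, and a similar rule appears in \cite[\S3.3]{zong}.

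For achievability we use position-based coding \cite{ajw}. The decoder is built from a truncated square root of the output state, and the input need not be a product state. A duality argument shows that whenever no input works, there is a weight witnessing the failure. This is what makes the two bounds meet.

Two limitations should be stated. Formula \eqref{eq:formula} is regularized: each $\ell$ gives an upper bound with remainder $O(\ln\ell/\ell)$, but we have no convergence rate from the other side. Also, we do not determine the entanglement-assisted exponent below $R_c$.

The rest of this section fixes the notation and the model. In \S\ref{sec:prelim} we introduce the weighted information measures and prove the random coding bound. In \S\ref{sec:spb} we state the main results and derive the non-asymptotic SPB. Examples are given in \S\ref{sec:examples} and a discussion in \S\ref{sec:discussion}. Three proofs are deferred to the appendices.

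\subsection{Notational Conventions}
All Hilbert spaces are finite dimensional, and $d_{\sA}$ is the dimension of $\sA$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $|K|=(K^*K)^{1/2}$. Zeroth powers are identity operators. The von Neumann entropy and the relative entropy are $H$ and $D$.

We use the operator monotonicity of $\ln x$ and of $x^s$, the operator concavity of $x^s$, and the following facts, all for $0\le s\le 1$.
\begin{itemize}
\item $(X,Y)\mapsto\Tr X^{1-s}K^*Y^sK$ is jointly concave on positive operators \cite{lieb}.
\item $K^*X^sK\le(K^*XK)^s$ whenever $X\ge0$ and $\|K\|\le1$ \cite{hansen}.
\item The minimax theorem holds for a continuous convex-concave function on a product of two convex sets, one of which is compact \cite{sion}.
\end{itemize}

\subsection{Channel Model}
A channel $\N$ from $\sA$ to $\sB$ is given by an isometry $V:\sA\to\sB\otimes\sE$ through $\N(\rho)=\Tr_{\sE}V\rho V^*$. We write $\rho^c=\Tr_{\sB}V\rho V^*$. After discarding unused dimensions, $\N(\one)$ and $\one^c$ are invertible. Let $\lambda$ be the least eigenvalue of $\one^c$. For $\N^{\otimes n}$ we use the isometry $V^{\otimes n}$.

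We identify an operator $\chi:\sA\to\sB\otimes\sE$ with a vector in $\sB\otimes\sE\otimes\sR$, where $\sR$ is a copy of $\sA$. Then $Y^T$ acts on $\sR$ as $\chi\mapsto\chi Y$. For an input state $\rho$, put
\[
\psi_\rho=V\rho^{1/2},\qquad \xi_\rho=\Tr_{\sE}|\psi_\rho\rangle\langle\psi_\rho|.
\]
The marginals of $\psi_\rho$ on $\sR$ and $\sE$ are $\rho^T$ and $\rho^c$.

The entanglement-assisted capacity is $C=\max_\rho D(\xi_\rho\|\rho^T\otimes\N(\rho))$, and that of $\N^{\otimes n}$ is $nC$ \cite{bsst}. The usual minimax characterization of $C$, see \cite{guptawilde}, provides a state $\tau_*$ satisfying
\begin{equation}\label{eq:center}
D(\xi_\rho\|\rho^T\otimes\tau_*)=H(\rho)-H(\rho^c)-\Tr\N(\rho)\ln\tau_*\le C\qquad\forall\rho .
\end{equation}
It is invertible because $\N(\one)$ is. We say that $\N$ has \emph{positive dispersion} if, for every $\rho$ achieving $C$, the observable $\ln\xi_\rho-\ln(\rho^T\otimes\N(\rho))$ has positive variance in the state $\xi_\rho$.

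\subsection{Entanglement-Assisted Codes}
In a code with $M$ equiprobable messages, the two parties share an arbitrary state. The sender applies a message dependent channel to her share to produce the input. The receiver measures the output together with his share. The infimum of the average error probability is denoted by $\varepsilon(\N,M)$.

The meta-converse of Matthews and Wehner \cite{mw} is the inequality $\varepsilon(\N,M)\ge\MW(\N,M)$, where
\begin{equation}\label{eq:mw}
\MW(\N,M)=\min\big\{\Tr\xi_\rho(\one-T):\ \rho\text{ a state},\ 0\le T\le\one,\ \Tr(\rho^T\otimes\tau)T\le\tfrac1M\ \text{for all states }\tau\big\}.
\end{equation}
To see it, take $\rho$ to be the average input, purify it while keeping a copy of the message, and let $T$ test whether the decoder is correct. The meta-converse also bounds codes assisted by no-signalling correlations. It is attained by such codes when they are activated by one borrowed noiseless bit \cite{wft}.

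\section{Preliminaries}\label{sec:prelim}
Throughout, $\tau$ is a state on $\sB$, invertible whenever a negative power of it appears. The order $\alpha$ is represented by $s=1-\alpha$.

\subsection{A Tilted Quadratic Form}
\begin{definition}
For $s\in[0,1]$, $L:\sA\to\sB\otimes\sE$, $\rho\ge0$ on $\sA$, and $\omega\ge0$ on $\sE$, let
\[
Q_s(L,\tau;\rho,\omega)=\Tr\big[\rho^{1-s}L^*(\tau^{-s}\otimes\omega^s)L\big].
\]
\end{definition}
This function is jointly concave, nondecreasing, and homogeneous of degree one in $(\rho,\omega)$. It is jointly convex in $(L,\tau)$, because $Y^*P^{-1}Y$ is jointly convex and decreasing in $P$, and $\tau^s$ is concave. For invertible $\rho$ and $\omega$,
\begin{equation}\label{eq:Delta}
Q_s=\langle\chi,\Delta^s\chi\rangle,\qquad\text{where }\chi=L\rho^{1/2}\text{ and }\Delta=\tau^{-1}\otimes\omega\otimes(\rho^T)^{-1}.
\end{equation}
Hence $Q_s$ is log-convex in $s$. The endpoints are linear in the input:
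\[
Q_0=\Tr\rho L^*L,\qquad Q_1(L,\tau;\rho,\rho'^c)=\Tr\rho'\,b_\tau(L),\qquad
b_\tau(L):=V^*\big(\one\otimes\Tr_{\sB}[\tau^{-1/2}LL^*\tau^{-1/2}]\big)V.
\]
The operator $b_\tau(L)$ is positive and multiplicative under tensor products. For invertible $\omega$, define
\[
S_s(\tau,\omega)=\big[V^*(\tau^s\otimes\omega^{-s})V\big]^{-1}.
\]
This is a Schur complement, and it has the following standard properties.

\begin{lemma}\label{lem:schur}
Let $P=\tau^{-s}\otimes\omega^s$ and $S=S_s(\tau,\omega)$. Then $S$ is the largest positive operator satisfying $VSV^*\le P$. Moreover, for any $\Gamma>0$, the operator $\Gamma S\Gamma$ is the minimum of $L^*PL$ over all $L$ with $V^*L=\Gamma$.
\end{lemma}
\begin{proof}
For $S'\ge0$, the conditions $VS'V^*\le P$, $\|P^{-1/2}VS'^{1/2}\|\le1$, and $S'\le S$ are equivalent. Hence $L^*PL\ge L^*VSV^*L=\Gamma S\Gamma$, with equality for $L=P^{-1}VS\Gamma$.
\end{proof}

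\subsection{Weighted Information Measures}
\begin{definition}
A \emph{weight} is an operator $\Gamma\ge\one$ on $\sA$. For $s=1-\alpha\in(0,1)$, \emph{the order $\alpha$ weighted radius} is $C_\alpha^\Gamma(\N)=\frac1s\ln Z_s(\N,\Gamma)$, where
\begin{equation}\label{eq:Z}
Z_s(\N,\Gamma)=\inf_\tau\ \sup_{\rho,\rho'}\ \Tr\big[\rho^{1-s}\,\Gamma\, S_s(\tau,\rho'^c)\,\Gamma\big]
\end{equation}
and the supremum is over $\rho,\rho'>0$ with $\Tr\rho\Gamma=\Tr\rho'\Gamma=1$.
\end{definition}
For comparison, the Petz quantity is $\Tr\xi_\rho^{1-s}(\rho^T\otimes\tau)^s=\Tr\rho^{1+s}S_s(\tau,\rho^c)^{-1}$. The input appears there twice, once directly and once through the environment. In \eqref{eq:Z} these two appearances are separate variables, tied together only by the weight.

\begin{definition}
Let $K_s(\N)=\inf_\tau\sup_\omega\ln\Tr S_s(\tau,\omega)^{1/s}$, where $\omega$ ranges over all invertible states on $\sE$. Put
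\[
R_*=K_{1/2}(\N),\qquad R_c=\tfrac14(3C+R_*).
\]
\end{definition}

\begin{lemma}\label{lem:bounds}
For any weight $\Gamma$ and $s\in(0,1)$,
\begin{equation}\label{eq:Zbounds}
\|\Gamma\|\,(\lambda/\Tr\Gamma)^s\le Z_s(\N,\Gamma)\le\|\Gamma\|^{1+s}e^{sK_s(\N)}.
\end{equation}
Furthermore, $K_s(\N^{\otimes n})\le nC$ for all $s$, and $K_s(\N^{\otimes n})\le nR_*$ for $s\ge1/2$.
\end{lemma}
\begin{proof}
For the lower bound take $\rho'=\one/\Tr\Gamma$, so that $S_s\ge(\lambda/\Tr\Gamma)^s\one$. Then use $\rho^{1-s}\ge\rho$ and $\sup_\rho\Tr\rho\Gamma^2=\|\Gamma\|$.

For the upper bound, Hansen's inequality gives $\Gamma\rho^{1-s}\Gamma\le\|\Gamma\|^{2s}(\Gamma\rho\Gamma)^{1-s}$. Since $\Tr\Gamma\rho\Gamma\le\|\Gamma\|$, H\"older's inequality bounds the trace in \eqref{eq:Z} by $\|\Gamma\|^{1+s}\|S_s\|_{1/s}$. Normalizing $\rho'^c$, whose trace is at most one, can only increase $S_s$.

Next, let $\omega$ be any state and let $S\ge0$ be nonzero with $VSV^*\le\tau_*^{-s}\otimes\omega^s$. Put $z=\Tr S^{1/s}$ and $\rho=S^{1/s}/z$. The monotonicity of the logarithm and \eqref{eq:center} give
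\begin{align}
\ln z=H(\rho)+\tfrac1s\Tr\rho\ln S
&\le H(\rho)+\Tr V\rho V^*\ln(\tau_*^{-1}\otimes\omega)\notag\\
&=D(\xi_\rho\|\rho^T\otimes\tau_*)-D(\rho^c\|\omega)\le C.\label{eq:jensen}
\end{align}
Thus $K_s(\N)\le C$. The same argument for $\N^{\otimes n}$ gives the bound $nC$.

For $s\ge1/2$, raise $VS_sV^*\le\tau^{-s}\otimes\omega^s$ to the power $1/(2s)$. Lemma~\ref{lem:schur} then gives $S_s^{1/(2s)}\le S_{1/2}$, so $K_s\le K_{1/2}$. It remains to treat $s=1/2$. By Lemma~\ref{lem:schur} and the minimax theorem,
\begin{equation}\label{eq:Rstar}
e^{R_*/2}=\inf_{\tau,\ L:V^*L=\one}\ \max_{\rho,\omega}Q_{1/2}(L,\tau;\rho,\omega),
\end{equation}
where the maximum is over all states. Singular $\omega$ are harmless here, by monotonicity in $\omega$.

The maximum in \eqref{eq:Rstar} is the $2\to2$ norm of $\Phi(X)=L^*(\tau^{-1/2}\otimes X)L$. Indeed, $\Phi$ is the complexification of its restriction to Hermitian operators, and on these $|\Tr Y\Phi(X)|\le\Tr|Y|\Phi(|X|)$. The $2\to2$ norm is multiplicative. For $\N^{\otimes n}$, Lemma~\ref{lem:schur} gives $S_{1/2}(\tau^{\otimes n},\omega)\le\Phi^{\otimes n}(\omega^{1/2})$, so $\|S_{1/2}\|_2\le\|\Phi\|_{2\to2}^n$. Taking the infimum over $(L,\tau)$ completes the proof.
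\end{proof}

\begin{lemma}\label{lem:cutoff}
If $\N$ has positive dispersion, then $R_*<C$, and hence $R_c<C$.
\end{lemma}
The proof is an analysis of equality in \eqref{eq:jensen}. It is given in Appendix~\ref{app:cutoff}.

\subsection{The Sphere Packing Exponent}
\begin{definition}
The weighted sphere packing exponent and random coding exponent are
\[
E_{sp}(R,\N,\Gamma)=\sup_{0<s<1}\frac{\ln Z_s(\N,\Gamma)-sR}{1-s},\qquad
E_{r}(R,\N,\Gamma)=\sup_{0<s\le1/2}\frac{\ln Z_s(\N,\Gamma)-sR}{1-s}.
\]
Taking infima over the weights on $\sA^{\otimes\ell}$, we set
\[
e_\ell(R)=\tfrac1\ell\inf_\Gamma E_{sp}(\ell R,\N^{\otimes\ell},\Gamma),\qquad
r_\ell(R)=\tfrac1\ell\inf_\Gamma E_{r}(\ell R,\N^{\otimes\ell},\Gamma).
\]
\end{definition}
Thus \eqref{eq:formula} is $\lim_\ell e_\ell(R)$. Letting $s\downarrow0$ in the lower bound of \eqref{eq:Zbounds} shows that
\begin{equation}\label{eq:normGamma}
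0\le\ln\|\Gamma\|\le E_r(R,\N,\Gamma)\le E_{sp}(R,\N,\Gamma).
\end{equation}

\begin{lemma}\label{lem:critical}
For every $\ell$, the function $r_\ell$ is nonincreasing and $1$-Lipschitz, and $r_\ell(R)\le C-R$ for $R\le C$. If $R_c<R<C$, then $e_\ell(R)=r_\ell(R)$.
\end{lemma}
\begin{proof}
The first claims follow from $s/(1-s)\le1$ and Lemma~\ref{lem:bounds} with $\Gamma=\one$.

If $R>R_c$, then $R_*+3(C-R+\eta)\le R$ for all small $\eta>0$. Choose $\Gamma$ with $E_r(\ell R,\N^{\otimes\ell},\Gamma)\le\ell(r_\ell(R)+\eta)$. By \eqref{eq:normGamma}, $\ln\|\Gamma\|\le\ell(C-R+\eta)$. For $s\ge1/2$ we have $1+s\le3s$, so Lemma~\ref{lem:bounds} gives
\[
\ln Z_s(\N^{\otimes\ell},\Gamma)\le s\ell\,[3(C-R+\eta)+R_*]\le s\ell R.
\]
These orders contribute nothing to the supremum, so $E_{sp}=E_r$ for this weight. Now let $\eta\downarrow0$.
\end{proof}

\subsection{A Weighted Random Coding Bound}
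\begin{lemma}\label{lem:coding}
For any channel $\N$ and any $M$, let $r=\inf_\Gamma E_r(\ln M,\N,\Gamma)$. Then
\[
\varepsilon(\N,M)\le5000\,(8+3r)^2\,(3+\log_2d_{\sA}d_{\sB})^2\,e^{-r}.
\]
\end{lemma}
This is a consequence of the following alternative. Its case $p=1$ is used later for the meta-converse.

\begin{lemma}\label{lem:alternative}
Let $p\in\{1/2,1\}$, $\theta>0$, $E\ge0$, and $\kappa=\lceil\log_2(2d_{\sA}d_{\sB})\rceil$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There are a state $\rho$ and an operator $X$ on $\sR\otimes\sB$ with $\|X\|\le\kappa$ such that, for all states $\tau$,
\begin{equation}\label{eq:X}
\|(\one-X)\xi_\rho^{1/2}\|_2^2+\theta^p\Tr\big[X\xi_\rho^{1-p}X^*(\rho^T\otimes\tau)^p\big]\le2e^{-E}.
\end{equation}
\item[(ii)] There is a weight $\Gamma$ such that $Z_s(\N,\Gamma)\le16(8+3E)\,e^E\theta^s$ for all $s\in(0,1)$ with $s\le p$.
\end{enumerate}
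\end{lemma}
\begin{proof}
Define
\[
\varphi(L,\tau;\rho)=2\operatorname{Re}\Tr\rho V^*L-\Tr\rho L^*L-\theta^{-p}Q_p(L,\tau;\rho,\rho^c),\qquad F(\rho)=\sup_{L,\tau}\varphi(L,\tau;\rho).
\]
The function $\varphi$ is concave in $(L,\tau)$ and convex in $\rho$. For invertible $\rho$, completing the square in $\chi=L\rho^{1/2}$, as in \cite{pw}, gives
\begin{equation}\label{eq:F}
F(\rho)=\sup\nolimits_\tau\big\langle\psi_\rho,(\one+\theta^{-p}\Delta^p)^{-1}\psi_\rho\big\rangle,
\end{equation}
where $\Delta$ is as in \eqref{eq:Delta} with $\omega=\rho^c$.

\emph{Case 1: $F(\rho)\le e^{-E}$ for some invertible state $\rho$.}
Fix an invertible $\tau$. Let $\rho^T\otimes\tau=\sum_i\sigma_iP_i$ and $\xi_\rho=\sum_jx_jP'_j$ be rank one spectral decompositions. By the Schmidt decomposition of $\psi_\rho$, the operator $\Delta$ takes the value $x_j/\sigma_i$ with probability $x_j\Tr P_iP'_j$; this is the Nussbaum--Szko\l a distribution \cite{ns}. Put
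\[
X=\sum\nolimits_{(i,j):\,x_j\ge\theta\sigma_i}P_iP'_j.
\]
The left side of \eqref{eq:X} then equals $\sum_{i,j}x_j\min\{1,(\theta\sigma_i/x_j)^p\}\Tr P_iP'_j$. By \eqref{eq:F}, this is at most $2F(\rho)$.

The bound $\|X\|\le\kappa$ is the usual estimate for triangular truncation \cite{kp}. Give the $2d_{\sA}d_{\sB}$ indices distinct $\kappa$-bit labels so that $x_j\ge\theta\sigma_i$ iff the label of $j$ exceeds that of $i$. Group the pairs $(i,j)$ in $X$ by the first bit in which their labels differ. Each group contributes an operator $\sum_w\Pi_w\Pi'_w$, where $w$ runs over the common prefixes and each of $\{\Pi_w\}$, $\{\Pi'_w\}$ is a family of mutually orthogonal projections. Such an operator is a contraction, and there are $\kappa$ groups.

The left side of \eqref{eq:X} is continuous, convex in $X$, and concave in $\tau$. The minimax theorem on the ball $\|X\|\le\kappa$ provides one $X$ that works for all $\tau$. Thus (i) holds.

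\emph{Case 2: $F(\rho)>e^{-E}$ for all invertible states.}
By convexity, $F\ge e^{-E}$ on all states. Put $f=e^{-E}/2$. By the minimax theorem, some pair $(L,\tau)$ satisfies $\varphi(L,\tau;\rho)\ge f$ for all states $\rho$. Let $K=V^*L$ and $Y=(K+K^*)/2$. By homogeneity,
\begin{equation}\label{eq:dual}
f\Tr\rho+\Tr\rho L^*L+\theta^{-p}Q_p(L,\tau;\rho,\rho^c)\le2\Tr\rho Y\qquad\forall\rho\ge0 .
\end{equation}
In particular $Y\ge(f/2)\one$ and $K^*K\le L^*L\le2Y$. Hence the singular values of $K$ lie in $[f/2,2]$.

We claim that
\begin{equation}\label{eq:kato}
Y\le m|K|\quad\text{and}\quad Y\le m|K^*|,\qquad\text{where }m=8+3E .
\end{equation}
Let $\Pi_k$ be the spectral projection of $|K|$ for $[2^k,2^{k+1})$. At most $m/2$ of these are nonzero. For $v$ in the range of $\Pi_k$,
\[
\langle v,Yv\rangle\le\|v\|\,\|Kv\|\le2\langle v,|K|v\rangle .
\]
Since $Y\ge0$, the pinching inequality gives $Y\le\frac m2\sum_k\Pi_kY\Pi_k\le m|K|$. The same argument applies to $K^*$.

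Choose a unitary $U$ with $KU=|K^*|$, so that $|K|=U|K^*|U^*$. Set
\[
\Gamma=\tfrac2f|K^*|,\qquad L'=\tfrac2fLU .
\]
Then $\Gamma\ge\one$ and $V^*L'=\Gamma$. Let $\rho,\rho'>0$ satisfy $\Tr\rho\Gamma=\Tr\rho'\Gamma=1$, and put $\bar\rho=U\rho U^*+\rho'$. By \eqref{eq:kato}, $\Tr\bar\rho Y\le mf$. For $s\in\{0,p\}$, monotonicity and \eqref{eq:dual} give
\[
Q_s(L',\tau;\rho,\rho'^c)=\tfrac4{f^2}Q_s(L,\tau;U\rho U^*,\rho'^c)\le\tfrac4{f^2}Q_s(L,\tau;\bar\rho,\bar\rho^c)\le\tfrac{8m}f\,\theta^s .
\]
By log-convexity this bound holds for all $s\in[0,p]$. Lemma~\ref{lem:schur} now yields (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coding}]
Put $E=r-2\ln(16(8+3r))-1$. If $E<0$, the claimed bound exceeds one. Otherwise apply Lemma~\ref{lem:alternative} with $p=1/2$ and $\theta=Me^{-E}$. Alternative (ii) would give $r\le E+2\ln(16(8+3E))<r$, so (i) holds.

Write $\xi=\xi_\rho$ and $G=X\xi^{1/2}X^*\ge0$. Since $\xi^{1/2}-G=(\one-X)\xi^{1/2}+X\xi^{1/2}(\one-X)^*$, inequality \eqref{eq:X} gives
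\begin{equation}\label{eq:G1}
\|\xi^{1/2}-G\|_2^2\le2(1+\kappa)^2e^{-E}.
\end{equation}
It also bounds the positive operator $G_{\sB}=\Tr_{\sR}[(\rho^T)^{1/2}G]$:
\begin{equation}\label{eq:G2}
\Tr G_{\sB}^2=\max\nolimits_\tau\big(\Tr G_{\sB}\tau^{1/2}\big)^2\le4e^{-2E}/\theta=4e^{-E}/M.
\end{equation}

The parties share $M$ purifications of $\rho$, on the systems $\sA_i\sR_i$. To send the message $i$, the sender feeds $\sA_i$ into the channel. The receiver then holds the state $\xi_i$, which is $\xi$ on $\sR_i\sB$ tensored with $\rho^T$ on each other $\sR_j$. Let $G_i$ be $G$ on $\sR_i\sB$ tensored with $(\rho^T)^{1/2}$ on each other $\sR_j$. Then
\[
\|\xi_i^{1/2}-G_i\|_2=\|\xi^{1/2}-G\|_2,\qquad \Tr G_iG_j=\Tr G_{\sB}^2\quad(i\ne j).
\]
Let $W=\sum_iG_i$. The decoder uses the measurement $\Lambda_i=W^{-1/2}G_iW^{-1/2}$, completed arbitrarily on the kernel of $W$.

In an eigenbasis of $W$, with eigenvalues $w_a>0$ on its support,
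\[
\Tr G_i\Lambda_iW=\sum\nolimits_{a,b}|(G_i)_{ab}|^2\sqrt{w_a/w_b}\ge\Tr G_i^2,
\]
because $x+1/x\ge2$. Expanding $\sum_i\Tr(G_i-W)\Lambda_i(G_i-W)\ge0$ therefore gives
\[
\sum\nolimits_i\Tr G_i^2(\one-\Lambda_i)\le\Tr W^2-\sum\nolimits_i\Tr G_i^2=M(M-1)\Tr G_{\sB}^2 .
\]
A pairwise bound of this form is the order $1/2$ case of \cite{chengliu}. By the triangle inequality, \eqref{eq:G1}, and \eqref{eq:G2}, the error probability is
\[
\tfrac1M\sum\nolimits_i\|(\one-\Lambda_i)^{1/2}\xi_i^{1/2}\|_2^2\le2\|\xi^{1/2}-G\|_2^2+2M\Tr G_{\sB}^2\le6(1+\kappa)^2e^{-E}.
\]
Substituting the values of $E$ and $\kappa$ finishes the proof.
\end{proof}

\section{Sphere Packing Bounds and the Reliability Function}\label{sec:spb}
For $R>0$, put
\[
y_n(R)=-\tfrac1n\ln\varepsilon(\N^{\otimes n},\lceil e^{nR}\rceil),\qquad
x_n(R)=-\tfrac1n\ln\MW(\N^{\otimes n},\lceil e^{nR}\rceil),
\]
so that $y_n\le x_n$.

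\begin{theorem}\label{thm:main}
For any finite dimensional channel and any $R\in(R_c,C)$, the following limits exist and are equal:
\[
\lim_{n\to\infty}y_n(R)=\lim_{n\to\infty}x_n(R)=\lim_{\ell\to\infty}e_\ell(R).
\]
Their value is at most $e_\ell(R)+O(\ln\ell/\ell)$. The interval $(R_c,C)$ is nonempty if the channel has positive dispersion.
\end{theorem}
In particular, no-signalling assistance gives no better exponent than entanglement at these rates.

\begin{theorem}\label{thm:meta}
For any finite dimensional channel, let $R>0$ be a continuity point of the nonincreasing function $\liminf_\ell e_\ell$, with values in $[0,\infty]$. Then $x_n(R)$ and $e_n(R)$ converge to the same limit.
\end{theorem}

The converse parts of both theorems come from Lemma~\ref{lem:spb} below. We first turn the meta-converse into an inequality for an arbitrary operator $L$. Next we attach to each order a center and a finite family of such operators. Finally we select the orders subblock by subblock. The passage to the limit is carried out in Appendix~\ref{app:proofs}.

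\subsection{An Impossibility Result for Hypothesis Testing}
\begin{lemma}\label{lem:test}
Let $(\rho,T)$ be feasible in \eqref{eq:mw}, and let $\epsilon=\Tr\xi_\rho(\one-T)$. For every $L:\sA\to\sB\otimes\sE$ and every invertible $\tau$,
\[
|\Tr\rho V^*L|\le\sqrt{\epsilon\,\Tr\rho L^*L}+\sqrt{\tfrac1M\Tr\rho\,b_\tau(L)} .
\]
\end{lemma}
\begin{proof}
With $\chi=L\rho^{1/2}$ we have $\Tr\rho V^*L=\langle\psi_\rho,(\one-T)\chi\rangle+\langle\psi_\rho,T\chi\rangle$. The first term is at most $\sqrt\epsilon\,\|\chi\|_2$ in modulus, by the Cauchy--Schwarz inequality.

Let $\sigma=\rho^T\otimes\tau$ and $\chi'=\tau^{-1/2}L$, so that $\chi=\sigma^{1/2}\chi'$. The second term equals $\Tr T\sigma^{1/2}Y$, where $Y=\Tr_{\sE}|\chi'\rangle\langle\psi_\rho|$. Now $\|T\sigma^{1/2}\|_2^2\le\Tr\sigma T\le1/M$. Since $\rho^c$ is the marginal of $\psi_\rho$ on $\sE$, we also have $\|Y\|_2^2=\langle\chi',\rho^c\chi'\rangle=\Tr\rho\,b_\tau(L)$. A second application of the Cauchy--Schwarz inequality completes the proof.
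\end{proof}

\subsection{A Center for Each Order}
Fix a weight $\Gamma$, a rate $R$, and a finite $E\ge E_{sp}(R,\N,\Gamma)$. Put $\gamma=\Tr\Gamma$. Let $\mathcal T$ be the set of integer powers $t$ of two for which $[t,2t)$ meets the interval $[\lambda/(2\gamma),\,4d_{\sB}\gamma]$. By \eqref{eq:normGamma} we have $\gamma\le d_{\sA}e^E$, and so
\begin{equation}\label{eq:J}
|\mathcal T|\le J:=5+\log_2\big(d_{\sA}^2d_{\sB}e^{2E}/\lambda\big).
\end{equation}
Write $u_t=\ln t-R+E$. The next lemma is a dyadic decomposition of the kind used in real interpolation \cite{bl}.

\begin{lemma}\label{lem:pieces}
For every $s\in(0,1)$ there are an invertible state $\tau_s$ and operators $(L_{s,t})_{t\in\mathcal T}$ such that
\[
\sum\nolimits_tV^*L_{s,t}=\Gamma,\qquad L_{s,t}^*L_{s,t}\le25\,e^{E-su_t}\,\Gamma,\qquad b_{\tau_s}(L_{s,t})\le25\,e^{R+(1-s)u_t}\,\Gamma .
\]
\end{lemma}
\begin{proof}
Let $z=e^{(1-s)E+sR}$, so that $Z_s(\N,\Gamma)\le z$. Choose $\tau$ for which the supremum in \eqref{eq:Z} is at most $2z$, and put $\tau_s=\frac12(\tau+\one/d_{\sB})$. Since $\tau_s\ge\tau/2$, the supremum for $\tau_s$ is at most $4z$.

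Consider
\[
\phi=\sum\nolimits_t\big[t^s\Tr\rho L_t^*L_t+t^{s-1}\Tr\rho'\,b_{\tau_s}(L_t)\big].
\]
It is convex in the family $(L_t)$, which ranges over the affine set $\sum_tV^*L_t=\Gamma$. It is affine in $(\rho,\rho')$, which ranges over the compact set of pairs $\rho,\rho'\ge0$ with $\Tr\rho\Gamma=\Tr\rho'\Gamma=1$.

Given such a pair, put $\bar\rho=\frac12(\rho+\one/\gamma)$ and $\bar\rho'=\frac12(\rho'+\one/\gamma)$. By Lemma~\ref{lem:schur}, some $L$ with $V^*L=\Gamma$ satisfies $Q_s(L,\tau_s;\bar\rho,\bar\rho'^c)\le4z$. The corresponding operator $\Delta$ of \eqref{eq:Delta} has its spectrum in $[\lambda/(2\gamma),4d_{\sB}\gamma]$. Let $\chi_t$ be the spectral component of $\chi=L\bar\rho^{1/2}$ in $[t,2t)$, and let $L_t=\chi_t\bar\rho^{-1/2}$. Then $\sum_tL_t=L$. Since $\rho\le2\bar\rho$ and $\rho'\le2\bar\rho'$,
\[
\phi\le2\sum\nolimits_t\big[t^s\langle\chi_t,\chi_t\rangle+t^{s-1}\langle\chi_t,\Delta\chi_t\rangle\big]\le6\langle\chi,\Delta^s\chi\rangle\le24z .
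\]
By the minimax theorem, one family satisfies $\phi\le25z$ for all $(\rho,\rho')$. Every term of $\phi$ is nonnegative, so $L_t^*L_t\le25zt^{-s}\Gamma$ and $b_{\tau_s}(L_t)\le25zt^{1-s}\Gamma$. These are the claimed bounds.
\end{proof}

\subsection{A Non-asymptotic Sphere Packing Bound}
\begin{lemma}\label{lem:spb}
Let $\Gamma$, $R$, $E$, and $J$ be as above. Put $\delta=\ln(25J^2)$ and $\beta=1+\max_tu_t^2$. For every $k\ge1$,
\[
M\ge4e^{k(R+\delta)+\beta\sqrt k}\quad\Longrightarrow\quad\MW(\N^{\otimes k},M)\ge\tfrac14e^{-k(E+\delta)-\beta\sqrt k}.
\]
\end{lemma}
\begin{proof}
Let $\eta=k^{-1/2}$. To each path $\mathbf t=(t_1,\dots,t_k)\in\mathcal T^k$ we assign orders as follows. Start with $a_0=c_0=0$, and set
\[
s_i=\frac{e^{\eta c_{i-1}}}{e^{\eta a_{i-1}}+e^{\eta c_{i-1}}},\qquad a_i=a_{i-1}-s_iu_{t_i},\qquad c_i=c_{i-1}+(1-s_i)u_{t_i}.
\]
In step $i$, the quantity $\eta^{-1}\ln(e^{\eta a}+e^{\eta c})$ increases by
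\[
\eta^{-1}\ln\big[(1-s_i)e^{-\eta s_iu_{t_i}}+s_ie^{\eta(1-s_i)u_{t_i}}\big].
\]
This is at most $\eta u_{t_i}^2/8$ by Hoeffding's lemma. Hence $\max(a_k,c_k)\le\beta\sqrt k$ on every path.

Put $L_{\mathbf t}=\bigotimes_iL_{s_i,t_i}$ and $\tau_{\mathbf t}=\bigotimes_i\tau_{s_i}$. By Lemma~\ref{lem:pieces},
\[
L_{\mathbf t}^*L_{\mathbf t}\le25^ke^{kE+\beta\sqrt k}\,\Gamma^{\otimes k},\qquad
b_{\tau_{\mathbf t}}(L_{\mathbf t})\le25^ke^{kR+\beta\sqrt k}\,\Gamma^{\otimes k}.
\]
The order $s_i$ depends only on $t_1,\dots,t_{i-1}$. Summing over $t_k$, then over $t_{k-1}$, and so on, therefore gives
\[
\sum\nolimits_{\mathbf t}(V^{\otimes k})^*L_{\mathbf t}=\Gamma^{\otimes k}.
\]
Let $(\rho,T)$ attain $\epsilon=\MW(\N^{\otimes k},M)$, and let $g=\Tr\rho\,\Gamma^{\otimes k}\ge1$. Apply Lemma~\ref{lem:test} to each of the at most $J^k$ paths, with its own center $\tau_{\mathbf t}$, and add the results:
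\[
g\le\sqrt g\,\Big(\sqrt{\epsilon\,e^{k(E+\delta)+\beta\sqrt k}}+\sqrt{e^{k(R+\delta)+\beta\sqrt k}/M}\Big).
\]
The second square root in the parentheses is at most $1/2$, so the first is at least $1/2$.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}[Classical-Quantum Channels]
Let $\N(\rho)=\sum_x\rho_{xx}W_x$. Then $S_s(\tau,\rho'^c)$ is diagonal, with entries $(\rho'_{xx})^s/\Tr W_x^{1-s}\tau^s$. H\"older's inequality gives
\[
C_\alpha^{\one}(\N)=\inf\nolimits_\tau\max\nolimits_xD_\alpha(W_x\|\tau),
\]
where $D_\alpha$ is the Petz--R\'enyi divergence. Thus the trivial weight recovers Dalai's exponent \cite{dalai}.
\end{example}

\begin{example}[Channels of Full Kraus Rank]
Suppose that the Choi matrix is positive definite and $C>0$. Then $\xi_\rho$ and $\sigma=\rho^T\otimes\N(\rho)$ have the same support. Zero variance at a capacity achieving input would force $\xi_\rho=e^C\sigma$, which is impossible for two states. Hence these channels have positive dispersion.
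\end{example}

\begin{example}[Amplitude Damping]
Let $V|0\rangle=|00\rangle$ and $V|1\rangle=\sqrt{1-q}\,|10\rangle+\sqrt q\,|01\rangle$, with $0<q<1$. By \eqref{eq:center}, every capacity achieving input has the output $\tau_*$. The channel is injective and phase covariant, so that input is unique and equals $\operatorname{diag}(1-v,v)$ for some $v\in(0,1)$. With probability $qv$, the observable $\ln\Delta$ takes the value $\ln\frac{q}{1-(1-q)v}\le0$, whereas its mean is $C>0$. Hence the dispersion is positive, and Theorem~\ref{thm:main} applies on a nonempty interval.
\end{example}

\section{Discussion}\label{sec:discussion}
The converse works because the identity $\sum_tV^*L_{s,t}=\Gamma$ has the same right side for every order. The order and the center may therefore change from one subblock to the next, whatever the entanglement of the input. This is why the infimum over weights precedes the supremum over orders in \eqref{eq:formula}. Conversely, Lemma~\ref{lem:alternative} produces a single weight that serves all the orders in its range.

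By teleportation and superdense coding, the least entanglement infidelity for sending a $d$-dimensional system equals $\varepsilon(\N,d^2)$. Theorem~\ref{thm:main} therefore also gives the reliability function of entanglement-assisted quantum communication at rates $R\in(R_c/2,C/2)$, by evaluating \eqref{eq:formula} at $2R$.

The value of $R_c$ is probably not the best possible. Some restriction is to be expected, because even for classical channels the random coding and sphere packing exponents differ at low rates, and at all rates below the capacity when a capacity achieving input has zero variance. Whether \eqref{eq:formula} can be replaced by a single-letter expression is left open.

\appendix
\section{Proof of Lemma~\ref{lem:cutoff}}\label{app:cutoff}
By Lemma~\ref{lem:bounds}, $R_*\le C$. Assume that $R_*=C$. We construct a capacity achieving input with zero variance.

By \eqref{eq:Rstar}, the minimax theorem, and upper semicontinuity, there are states $\rho$ and $\omega$ with
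\begin{equation}\label{eq:saddle}
Q_{1/2}(L,\tau;\rho,\omega)\ge e^{C/2}\qquad\text{for all }\tau\text{ and all }L\text{ with }V^*L=\one .
\end{equation}
Let $S$ be the decreasing limit of $S_{1/2}(\tau_*,\omega+t\one)$ as $t\downarrow0$. Put $P=\tau_*^{-1/2}\otimes\omega^{1/2}$ and $Y=VSV^*$. Lemma~\ref{lem:schur} gives $Y\le P$. Together with \eqref{eq:saddle} and \eqref{eq:jensen}, it also gives
\[
e^{C/2}\le\Tr\rho^{1/2}S\le(\Tr S^2)^{1/2}\le e^{C/2}.
\]
Hence $\rho=e^{-C}S^2$, and equality holds throughout \eqref{eq:jensen}. In particular $\omega=\rho^c$ and
\[
0=\Tr V\rho V^*(\ln P-\ln Y)=\int_0^\infty\Tr V\rho V^*\big[(t+Y)^{-1}-(t+P)^{-1}\big]\,dt .
\]
The operator in brackets is positive and continuous in $t$. It therefore annihilates the support of $V\rho V^*$, which is the support of $Y$. Consequently every eigenvector of $Y$ with a positive eigenvalue is an eigenvector of $P$ with the same eigenvalue. This yields
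\begin{gather}
\ln(\tau_*^{-1}\otimes\rho^c)\,V\rho^{1/2}-V\rho^{1/2}\ln\rho=C\,V\rho^{1/2},\label{eq:eigen}\\
P^{1/2}V\rho^{1/4}=e^{C/4}V\rho^{1/2}.\label{eq:quarter}
\end{gather}

It remains to identify the output. By \eqref{eq:quarter},
\[
Q_{1/2}(V,\tau;\rho,\omega)=e^{C/2}\Tr\tau^{-1/2}G,\qquad\text{where }G=\tau_*^{1/4}\N(\rho)\tau_*^{1/4}.
\]
This equals $e^{C/2}$ at $\tau=\tau_*$, so $\tau_*$ minimizes it by \eqref{eq:saddle}. With $\tau_G=G^{2/3}/\Tr G^{2/3}$, the trace $\Tr\tau^{-1/2}G$ is a constant multiple of $\exp(\frac12D_{3/2}(\tau_G\|\tau))$. Thus $\tau_*=\tau_G$, which means that $\N(\rho)=\tau_*$.

The operators $\ln\xi_\rho$ and $\ln\rho^c$ act identically on $\psi_\rho$. Hence \eqref{eq:eigen} says that $\psi_\rho$ is an eigenvector of $\ln\xi_\rho-\ln(\rho^T\otimes\N(\rho))$ with eigenvalue $C$. So $\rho$ achieves the capacity with zero variance.\qed

\section{Proofs of the Theorems}\label{app:proofs}
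We begin with a converse common to both theorems. Suppose that $e_\ell(R')<\infty$. Apply Lemma~\ref{lem:spb} to $\N^{\otimes\ell}$ at the rate $\ell R'$, with $E=\ell e_\ell(R')+1$ and a weight satisfying $E_{sp}\le E$. Call the resulting constant $\delta_\ell$. By \eqref{eq:J}, $\delta_\ell=O(\ln\ell)$ as long as $e_\ell(R')$ stays bounded. An unused channel cannot increase $\MW$, so we may take $k=\lceil n/\ell\rceil$. This gives
\begin{equation}\label{eq:converse}
\limsup_{n\to\infty}x_n(R)\le e_\ell(R')+\frac{1+\delta_\ell}\ell\qquad\text{whenever }R>R'+\frac{\delta_\ell}\ell .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:critical}, on $(R_c,C)$ the function $e_\ell$ equals $r_\ell$, is at most $C$, and is $1$-Lipschitz. Thus \eqref{eq:converse}, with $R-R'$ a sufficiently large multiple of $\ln\ell/\ell$, gives
\[
\limsup\nolimits_nx_n(R)\le e_\ell(R)+O(\ln\ell/\ell).
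\]
Lemma~\ref{lem:coding} applied to $\N^{\otimes n}$, together with Lemma~\ref{lem:critical}, gives
\[
x_n(R)\ge y_n(R)\ge e_n(R)-O(\ln n/n).
\]
Hence $\limsup_ne_n(R)\le\limsup_nx_n(R)\le\liminf_\ell e_\ell(R)\le\liminf_ny_n(R)$. Since $y_n\le x_n$, all three sequences converge to the same limit. The last claim is Lemma~\ref{lem:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Write $\underline e=\liminf_\ell e_\ell$. By \eqref{eq:converse}, $\limsup_nx_n(R)\le\underline e(R')$ for all $R'<R$.

For the other direction, fix $R''>R$ and a finite $E_0>0$. Put
\[
M=\lceil e^{nR}\rceil,\qquad m=8+3nE_0,\qquad E=n\min\{e_n(R''),E_0\}-\ln(16m)-1 .
\]
We claim that $\MW(\N^{\otimes n},M)\le18e^{-E}$ for large $n$. This is trivial if $E<0$. Otherwise apply Lemma~\ref{lem:alternative} to $\N^{\otimes n}$ with $p=1$ and $\theta=8Me^{-E}$. Alternative (ii) would give
\[
\ln Z_s\le(1-s)(E+\ln16m)+s\ln(128mM)\qquad\forall s\in(0,1).
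\]
For large $n$ we have $\ln(128mM)\le nR''$, so this implies $ne_n(R'')\le E+\ln16m$, a contradiction. Hence (i) holds.

Let $Y=\one-X$, let $\Pi$ be the spectral projection of $Y^*Y$ for $[0,1/4]$, and let $T$ be the projection onto the range of $X\Pi$. The nonzero singular values of $X\Pi$ are at least $1/2$, so $T\le4XX^*$. By \eqref{eq:X}, $\Tr(\rho^T\otimes\tau)T\le8e^{-E}/\theta=1/M$ for all $\tau$. Moreover $(\one-T)\Pi=(\one-T)Y\Pi$, and therefore
\[
\|(\one-T)\xi_\rho^{1/2}\|_2\le\|(\one-\Pi)\xi_\rho^{1/2}\|_2+\|Y\Pi\xi_\rho^{1/2}\|_2\le3\|Y\xi_\rho^{1/2}\|_2 .
\]
Together with \eqref{eq:X}, this proves the claim.

Thus $x_n(R)\ge\min\{e_n(R''),E_0\}-o(1)$. Letting $E_0\to\infty$, we obtain for all $R'<R<R''$
\[
\underline e(R'')\le\liminf\nolimits_nx_n(R),\qquad \limsup\nolimits_ne_n(R'')\le\limsup\nolimits_nx_n(R)\le\underline e(R').
\]
At a continuity point $R$ of $\underline e$, these inequalities give $x_n(R)\to\underline e(R)$. The second chain, applied with $R$ in the role of $R''$, also gives $\limsup_ne_n(R)\le\underline e(R)$.
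\end{proof}

\end{document}
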